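\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{definition}[theorem]{DEFINITION}

\begin{document}

\title{The sharp velocity moment condition\\ for the magnetized Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much decay in velocity is needed for uniqueness of bounded density solutions to the Vlasov--Poisson system with a Lipschitz external magnetic field. Let $m_k$ be the $L^k$ norm of the velocity under the initial datum. The stability estimates of Rege and of Ben-Porat, Gagnebin, Iacobelli and Junn\'e assume $m_k\le Ck$. We prove uniqueness and Wasserstein stability under Carleman's condition $\sum_k m_k^{-1/2}=\infty$, which allows tails like $e^{-\sqrt{|v|}}$. This condition is exactly sharp: for every nondecreasing sequence that violates it, we construct a magnetic field, smooth in space, and a smooth bounded datum obeying these moment bounds, from which two different classical solutions with bounded density start. Thus Loeper's uniqueness theorem fails in a non-uniform magnetic field. We also find the optimal stability rate for tails $e^{-|v|^\gamma}$ with $1/2<\gamma\le1$.
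\end{abstract}

\section{Introduction}

Wasserstein stability estimates for Vlasov equations go back to Dobrushin \cite{D79}, who treated Lipschitz forces. For the Coulomb force, Loeper \cite{L06} proved that solutions with bounded spatial density are unique and stable. Miot \cite{M16}, Holding and Miot \cite{HM18}, and Crippa, Inversi, Saffirio and Stefani \cite{CISS} used the second order structure of the characteristics to admit some unbounded densities. Iacobelli \cite{I22} improved Loeper's rate by giving positions and velocities different weights. Her method was extended to all exponents in \cite{IJ24} and to Yudovich densities in \cite{JR25}.

An external magnetic field $B(t,x)$ adds a force whose Lipschitz constant in $x$ grows like $|v|$. After adapting Miot's criterion in \cite{R23}, Rege \cite[Theorem 2.1]{R24} recovered the estimates of Loeper and Iacobelli for Lipschitz $B$, provided that one initial datum satisfies
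\begin{equation}\label{expmom}
m_k:=\Big(\int |v|^k\,df(0)\Big)^{1/k}\le C_0k\qquad\text{for all }k\ge1 .
\end{equation}
Ben-Porat, Gagnebin, Iacobelli and Junn\'e \cite[Theorem 1.3]{BGIJ} sharpened the dependence on time and treated all exponents in the whole space, using that the magnetic force does no work. They also assume \eqref{expmom}. To our knowledge it was not known how far \eqref{expmom} can be weakened, or whether it can simply be dropped.

Our first aim is to replace \eqref{expmom} by
\begin{equation}\label{carleman}
\sum_{k\ge1}m_k^{-1/2}=\infty ,
\end{equation}
which is Carleman's condition for the Stieltjes moment problem. The square root has a simple origin. Nearby particles of speed $\Lambda$ separate at a rate of at most about $\sqrt\Lambda$, and at precision $e^{-k}$ only speeds up to about $m_k$ matter. The proof uses the weighted distance of \cite{I22}, with a weight adapted to the velocity tail.

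Our second aim, which takes most of the work, is to show that \eqref{carleman} cannot be weakened at all. When it fails, we use a sequence of beams, each slower and heavier than the one before. Each beam amplifies a perturbation and passes it to the next through the electric field. Infinitely many such steps fit in a finite time, and this produces two solutions from one datum.

Without a magnetic field, non-uniqueness was recently proved by Iacobelli \cite{I26} for a forced one-dimensional equation, and by Huang, Wu and Xiong \cite{HWX} in $\R^3$. The paper \cite{HWX} is the closest to ours, and the general architecture of our example is already present there: a cascade of packets, many itineraries to retain phase volume, a fixed point, and transfer between scales by a dipole field. By Loeper's theorem, the solutions of \cite{HWX} cannot both have bounded density. In our example the densities are bounded, the electric fields are Lipschitz, and the amplification comes from the magnetic force on fast particles.

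\begin{definition}
For $1\le p<\infty$ and probability measures $\mu,\nu$ on $\T^d\times\R^d$, we set
\[
W_p(\mu,\nu)^p=\inf_\pi\int\big(|x-x'|^p+|v-v'|^p\big)\,d\pi ,
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. Here $\T=\R/\Z$, and $|x-x'|$ is the geodesic distance, which is less than $1$ for $d\le3$.
\end{definition}

\textbf{Outline of the paper:} Section \ref{sec:stab} contains the stability estimate. We state it in Section \ref{sec:main}, collect two force estimates in Section \ref{sec:prel}, and prove it in Section \ref{sec:proof}. Section \ref{sec:sharp} is devoted to sharpness. After the statements and preliminaries in Section \ref{sec:main2}, we prove non-uniqueness in Section \ref{sec:cascade} and optimality of the rate in Section \ref{sec:rate}.

\section{Stability for the magnetized Vlasov--Poisson system}\label{sec:stab}

For $d=2,3$ we consider on $\T^d\times\R^d$ the system
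\begin{equation}\label{VPB}\tag{VPB}
\partial_tf+v\cdot\nabla_xf+(E+v\wedge B)\cdot\nabla_vf=0,\qquad E=-\nabla_xU,\qquad \Delta_xU=1-\rho,
\end{equation}
where $\rho=\int f\,dv$, and $B=(0,0,b(t,x))$ if $d=2$. A weak solution is a narrowly continuous curve of probability measures that solves \eqref{VPB} in distributions. We assume that, for some $\beta\ge0$ and some integrable function $\|B(t)\|_\beta$ of $t\in[0,T]$,
\begin{equation}\label{regB}
|B(t,x)|\le\|B(t)\|_\beta,\qquad |B(t,x)-B(t,x')|\le\|B(t)\|_\beta\,|x-x'|\log^\beta\frac e{|x-x'|}.
\end{equation}
The Lipschitz case is $\beta=0$.

\subsection{Main result}\label{sec:main}

\begin{theorem}\label{theo:main}
Let $1\le p<\infty$ and $\ell_*=4d+2p$. Let $B$ satisfy \eqref{regB}, and let $f_1,f_2$ be weak solutions of \eqref{VPB} on $[0,T]$ such that
\[
\|\rho_i(t)\|_{L^\ell}\le A(t)\Theta(\ell)\qquad(\ell\ge1,\ i=1,2),
\]
where $A\ge1$ is integrable and $\Theta\ge1$ is nondecreasing. Set
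\[
m(\ell)=\Big(\int(1+|v|)^\ell\,df_2(0)\Big)^{1/\ell},\qquad J(t)=A(t)+\|B(t)\|_\beta\Big(1+\int_0^tA\Big).
\]
Let $\Omega:[\ell_*,\infty)\to[1,\infty)$ be continuous and nondecreasing, with
\[
\Omega(\ell)^2\ge\ell\,\Theta(\ell)+\ell^\beta m(\ell).
\]
There is a constant $C$, depending only on $d,p,\beta,\Omega(\ell_*)$, with the following property. If $\ell_*\le\ell_1\le\ell_0$,
\begin{equation}\label{hyp}
2\,\Omega(\ell_0)\,W_p(f_1(0),f_2(0))<e^{-\ell_0}\qquad\text{and}\qquad\int_{\ell_1}^{\ell_0}\frac{d\ell}{\Omega(\ell)}\ge C\int_0^tJ,
\end{equation}
then $W_p(f_1(t),f_2(t))\le e^{-\ell_1}$. In particular, if $\int^\infty d\ell/\Omega(\ell)=\infty$ and $f_1(0)=f_2(0)$, then $f_1=f_2$.
\end{theorem}

In the setting of \cite[Theorem 2.1]{R24} this reads as follows.

\begin{corollary}\label{cor}
Let $B\in L^1(0,T;W^{1,\infty})$, and let $f_1,f_2$ be weak solutions with densities in $L^1(0,T;L^\infty)$.
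\begin{enumerate}
\item If $f_1(0)=f_2(0)$ satisfies \eqref{carleman}, then $f_1=f_2$.
\item Suppose that $\int e^{c|v|^\gamma}df_2(0)<\infty$ for some $c>0$ and $\gamma\in[\frac12,1]$. Put $\theta=\frac1{2\gamma}$ and $\delta=W_p(f_1(0),f_2(0))$. There is a constant $C$ such that, for small $\delta>0$ and $\ell_0=|\log(C\delta|\log\delta|^\theta)|$,
\[
W_p(f_1(t),f_2(t))\le
\begin{cases}
\exp\Big[-\Big(\ell_0^{1-\theta}-C\int_0^tJ\Big)^{\frac1{1-\theta}}\Big]&\text{if }\gamma>\frac12,\\[2mm]
\exp\Big[-\ell_0\exp\Big(-C\int_0^tJ\Big)\Big]&\text{if }\gamma=\frac12,
\end{cases}
\]
as long as the right-hand side has stayed below $e^{-\ell_*}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The case $\gamma=1$ is the Iacobelli-type estimate of \cite{R24,BGIJ}. The case $\gamma=\frac12$ is a Loeper-type estimate, which \cite{R24} obtains for $\gamma=1$. Section \ref{sec:sharp} shows that the first type of estimate fails for every $\gamma<1$, and the second for every $\gamma<\frac12$.
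\end{remark}

\begin{remark}
For bounded densities and tails $e^{-c|v|^\gamma}$, Theorem \ref{theo:main} gives uniqueness and a Loeper-type estimate whenever $\beta+1/\gamma\le2$. For log-Lipschitz fields, exponential tails therefore suffice, whereas \cite[Section 2.4]{R24} requires Gaussian ones. The range $\beta<\frac32$ of \cite{R24} becomes $\beta<2$, and $\beta=2$ is allowed if $f_2(0)$ has bounded velocities.
\end{remark}

\subsection{Preliminaries and notations}\label{sec:prel}

We have $E=\mathcal K*\rho$, where $|\mathcal K(x)|\le C|x|^{1-d}$ and $|\nabla\mathcal K(x)|\le C|x|^{-d}$. In particular $\|E\|_{L^\infty}\le C\|\rho\|_{L^{\ell_*}}$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The first lemma combines the kernel estimate used in \cite{M16} with Schur's test.

\begin{lemma}\label{lem:E}
Let $\ell\ge\ell_*$, and let $X_1,X_2$ be random points of $\T^d$ whose laws satisfy $\|\rho_i\|_{L^\ell}\le R$. With $a=|X_1-X_2|$ and $E_i=\mathcal K*\rho_i$,
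\[
\|E_1(X_1)-E_2(X_2)\|_p\le C\ell R\,\|a\|_p^{1-2d/\ell}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=1-2d/\ell$ and $k(x)=|x|^{1-d-\alpha}$. Distinguishing whether or not $|x-x'|\le\frac12\min(|x|,|x'|)$, we find
\[
|\mathcal K(x)-\mathcal K(x')|\le C|x-x'|^\alpha\big(k(x)+k(x')\big).
\]
If $\ell'$ is the conjugate exponent, then $k^{\ell'}=|x|^{-d+d/(\ell-1)}$. Hence $\|k\|_{L^{\ell'}}\le C\ell$ and $k*\rho_i\le C\ell R$. Let $(X_1',X_2',a')$ be an independent copy of $(X_1,X_2,a)$, with expectation $\mathbb E'$. Then
\[
|E_1(X_1)-E_2(X_2)|=\big|\mathbb E'[\mathcal K(X_1-X_1')-\mathcal K(X_2-X_2')]\big|\le C\sum_{i=1,2}\mathbb E'\big[k(X_i-X_i')(a^\alpha+a'^\alpha)\big].
\]
The kernel $k(X_i-X_i')$ is symmetric, and its integral in either variable is at most $C\ell R$. By Schur's test it defines an operator of norm at most $C\ell R$ on $L^p$. We conclude with Jensen's inequality $\|a^\alpha\|_p\le\|a\|_p^\alpha$.
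\end{proof}

\begin{lemma}\label{lem:B}
With the same notation, every random vector $V$ satisfies
\[
\big\||V|\,|B(t,X_1)-B(t,X_2)|\big\|_p\le C\|B(t)\|_\beta\,\ell^\beta\,\|V\|_\ell\,\|a\|_p^{1-p/\ell}.
\]
\end{lemma}

\begin{proof}
Since $a\le1$, we have $a\log^\beta(e/a)\le C\ell^\beta a^{1-1/\ell}\le C\ell^\beta a^{1-p/\ell}$. Apply H\"older's inequality with exponents $\ell$ and $p/(1-p/\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We use the superposition principle \cite[Theorem 3.4]{AC}. It states that a narrowly continuous probability solution $\mu_t$ of a continuity equation, whose vector field $\mathbf b$ satisfies $\iint|\mathbf b|/(1+|z|)\,d\mu_t\,dt<\infty$, is the family of time marginals of a probability measure on integral curves of $\mathbf b$. We apply it to $f_1$ and $f_2$, and glue the two measures along an optimal coupling of the initial data. This gives random curves $(X_i,V_i)$ with laws $f_i(t)$ such that
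\[
\dot X_i=V_i,\qquad \dot V_i=E_i(t,X_i)+V_i\wedge B(t,X_i).
\]
Put $a=|X_1-X_2|$, $w=|V_1-V_2|$ and
\[
F=|E_1(t,X_1)-E_2(t,X_2)|+|V_2|\,|B(t,X_1)-B(t,X_2)|.
\]
The vector $(V_1-V_2)\wedge B(t,X_1)$ is orthogonal to $V_1-V_2$, so $\dot a\le w$ and $\dot w\le F$. As in \cite{BGIJ}, the magnetic force does not change the speed. Thus $|V_2(t)|\le|V_2(0)|+\int_0^t\|E_2\|_{L^\infty}$, and $\|V_2(t)\|_\ell\le Cm(\ell)(1+\int_0^tA)$. Lemmas \ref{lem:E} and \ref{lem:B} now give, with $c=2d+p$,
\begin{equation}\label{force}
\|F\|_p\le CJ\,\Omega(\ell)^2\|a\|_p^{1-c/\ell}\qquad\text{for all }\ell\ge\ell_* .
\end{equation}
We claim that
\begin{equation}\label{claim}
\Omega(\ell)\|a\|_p\le e^{-\ell}\quad\Longrightarrow\quad\|F\|_p\le C_1J\,\Omega(\ell)e^{-\ell}.
\end{equation}
If $\Omega(\ell)\le e^\ell$, this follows from \eqref{force}, because $(e^\ell\Omega(\ell))^{c/\ell}\le e^{2c}$. If $\Omega(\ell)>e^\ell$, we use \eqref{force} with $\ell_*$, which gives $\|F\|_p\le CJ$.

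Take $C=C_1+1$ in \eqref{hyp}, and define $\ell(s)$ by $\dot\ell=-CJ\,\Omega(\ell)$ and $\ell(0)=\ell_0$. Then $\ell(s)\ge\ell_1$ on $[0,t]$. The function
\[
Q(s)=\Omega(\ell(s))\|a(s)\|_p+\|w(s)\|_p
\]
is continuous, and $Q(0)<e^{-\ell_0}$. Suppose that $Q\le e^{-\ell}$ on $[0,s]$. Since $\Omega(\ell(\cdot))$ is nonincreasing and $J\ge1$, \eqref{claim} gives
\[
Q(s)\le Q(0)+\int_0^s\big(\Omega(\ell)\|w\|_p+\|F\|_p\big)\le Q(0)+\int_0^sCJ\,\Omega(\ell)e^{-\ell}=Q(0)+e^{-\ell(s)}-e^{-\ell_0}<e^{-\ell(s)}.
\]
By continuity, $Q<e^{-\ell}$ on all of $[0,t]$. Hence $W_p(f_1(t),f_2(t))\le Q(t)\le e^{-\ell_1}$. For uniqueness, let first $\ell_0$ and then $\ell_1$ tend to infinity. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For statement 1, take $\Omega(\ell)^2=\ell+m(\ell)$. Then $1/\Omega(k)\ge c\min(1/k,m_k^{-1/2})$. The sequence $m_k$ is nondecreasing, so by Cauchy's condensation test \eqref{carleman} implies $\sum_k1/\Omega(k)=\infty$. For statement 2, we have $m(\ell)\le C\ell^{1/\gamma}$ and we take $\Omega(\ell)=C\ell^\theta$.
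\end{proof}

\begin{remark}
Theorem \ref{theo:main} also holds on $\R^d$, the setting of \cite{BGIJ}, with \eqref{regB} required for $|x-x'|\le1$. In Lemmas \ref{lem:E} and \ref{lem:B} and in \eqref{force}, replace $a$ by $\min(a,1)$, $k$ by $1+k$, and $R$ by $1+R$. The rest of the proof is unchanged.
\end{remark}

\section{Sharpness of the moment condition}\label{sec:sharp}

\subsection{Main results and preliminaries}\label{sec:main2}

\begin{theorem}\label{theo:nonuniq}
Let $d=2,3$, and let $1\le m_1\le m_2\le\cdots$ be any sequence with $\sum_km_k^{-1/2}<\infty$. There exist $T>0$, a field $B=(0,0,b(t,x_1))$ with $b\in C([0,T];C^\infty(\T))$, and a probability density $f^0\in C^\infty\cap L^\infty(\T^d\times\R^d)$ with
\[
\int|v|^kf^0\,dx\,dv\le m_k^k\qquad\text{for all }k\ge1,
\]
such that \eqref{VPB} has two different solutions $f_1,f_2\in C^1([0,T]\times\T^d\times\R^d)$ with datum $f^0$. Both solutions are bounded and have bounded density.
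\end{theorem}

Together with Corollary \ref{cor}, this says that a nondecreasing sequence of moment bounds $m_k\ge1$ guarantees uniqueness, for all Lipschitz magnetic fields, if and only if it satisfies \eqref{carleman}. The second result concerns the rate.

\begin{theorem}\label{theo:rate}
Let $d=2,3$, $1\le p<\infty$ and $\frac12<\gamma\le1$. There exist a smooth time-independent field $B$ and constants $T,c>0$ with the following property. For arbitrarily small $\delta>0$ there are solutions $f_1,f_2$ on $[0,T]$, with densities bounded independently of $\delta$ and with $\int e^{|v|^\gamma}df_i(0)\le3$, such that $W_p(f_1(0),f_2(0))=\delta$ and
\[
W_p(f_1(t),f_2(t))\ge c\,\delta\exp\big(c\,t\,|\log\delta|^{\frac1{2\gamma}}\big)\qquad(0\le t\le T).
\]
\end{theorem}

For these solutions Corollary \ref{cor} gives the upper bound $C\delta|\log\delta|^\theta\exp(Ct|\log\delta|^\theta)$, with $\theta=\frac1{2\gamma}$. So the exponent $\theta$ is optimal.

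\begin{remark}\label{rem:variants}
For every $a>1$, non-uniqueness occurs for a datum with
\[
f^0\le C\exp\big(-|v|^{1/2}/\log^a(2+|v|)\big).
\]
For $a=1$ this bound gives $m_k\le C(k\log(2k))^2$, and hence uniqueness. Non-uniqueness also occurs with $B\in C^\infty([0,T]\times\T^d)$ and a datum that decays faster than every power of $|v|$. Both examples are given at the end of Section \ref{sec:cascade}.
\end{remark}

\begin{remark}
The field in Theorem \ref{theo:nonuniq} depends on time, as \cite{R24,BGIJ} allow, and we claim no decay for the derivatives of $f^0$. We do not know whether \eqref{carleman} remains sharp among time-independent fields. Nor do we prove that Theorem \ref{theo:main} is sharp for $\beta>0$.
\end{remark}

\paragraph{Reduction to one space variable.}
We write $y=x_1$ and $(q,u)=(v_1,v_2)$, and take $B=(0,0,b(t,y))$. We look for solutions that depend only on $t$ and $z=(y,q,u)$. If $d=3$, we multiply them by a smooth probability density in $v_3$ supported in $[-\frac14,\frac14]$. The electric field then has one component, $E=\Gamma*\rho$, where $\Gamma$ is $1$-periodic and $\Gamma(y)=\frac12-y$ on $(0,1)$. In terms of $v=q+iu$, the characteristics are
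\begin{equation}\label{char}
\dot y=q,\qquad\dot v=E(t,y)-i\,b(t,y)\,v .
\end{equation}
We always lift trajectories to $y\in\R$. We fix two smooth profiles:
\begin{itemize}
\item a radial probability density $g(v)$ supported in $|v|\le\frac14$, called the \emph{background};
\item an odd $1$-periodic function $G$ with $G(\eta)=\eta$ for $|\eta|\le\frac18$ and $G(\eta)=0$ for $\frac14\le|\eta|\le\frac12$.
\end{itemize}
Put $C_E=1+\|g\|_\infty$, and assume $T\le\frac14$. We call $E\in C([0,T]\times\T)$ \emph{admissible} if $|E|\le1$ and $E$ is $C_E$-Lipschitz in $y$. For such $E$ the flow of \eqref{char} preserves volume and changes $|v|$ by at most $T$. In particular, the transported background has speeds at most $\frac12$ and density at most $\|g\|_\infty$.

Throughout, $\delta$ placed before a quantity denotes its value for the index $2$ minus its value for the index $1$.

\begin{lemma}\label{lem:dipole}
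Let $\rho_1,\rho_2$ be the images on $\T$ of a measure $\pi$ of mass $M$ under two real-valued maps $y_1,y_2$. Then $\delta E=\Gamma*\delta\rho$ satisfies
\[
|\delta E|\le\min\big(M,\ 3\|\rho_1\|_\infty\sup|\delta y|\big).
\]
Moreover $\delta E(y)=\int\delta y\,d\pi$ if none of the segments joining $y_1$ to $y_2$ meets $y+\Z$.
\end{lemma}

\begin{proof}
The difference $\Gamma(y-y_2)-\Gamma(y-y_1)$ has modulus at most $1$, and it equals $\delta y$ unless the segment meets $y+\Z$. The exceptional set has measure at most $2\|\rho_1\|_\infty\sup|\delta y|$. Finally $M\le\|\rho_1\|_\infty$.
\end{proof}

\paragraph{Fast particles.}
Let $1\le\omega^2\le\Lambda$, let $\kappa\ge0$ be bounded and continuous, and suppose that on an interval $[t',t'+S/\omega]\subset[0,T]$
\begin{equation}\label{bamp}
b(t,y)=\frac{\omega^2}\Lambda\,\kappa\big(\omega(t-t')\big)\,G\big(y-\tfrac12\big).
\end{equation}
In the variables $s=\omega(t-t')$, $\eta=y-\frac12$ and $\nu=u/\Lambda$, system \eqref{char} becomes
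\begin{equation}\label{scaled}
\eta''=\kappa\,\nu\,G(\eta)+\omega^{-2}E,\qquad\nu'=-(\omega/\Lambda)^2\kappa\,\eta'\,G(\eta).
\end{equation}
We call a trajectory \emph{tame} if $|u(t')-\Lambda|\le3$, $|\eta'|\le3$ on $[0,S]$, and $\dist(\eta,\Z)\le\frac1{50}$ wherever $\kappa\neq0$. Let $\Phi(s,s')$ be the $3\times3$ propagator of the linear system $\zeta'=(\zeta_2,\kappa\zeta_1,0)$.

\begin{lemma}\label{lem:lin}
Suppose that $|\Phi(s,s')|\le C_\kappa e^{\lambda(s-s')}$ for $s\ge s'$, with $\lambda\ge0$, and that $T$ is small in terms of $C_\kappa$ and $\sup\kappa$. Let $E_1,E_2$ be admissible, with $|\delta E|\le\eps e^{\lambda s}$ for $0\le s\le S$. Consider a tame trajectory of $E_1$ and any trajectory of $E_2$. Put $\zeta=(\delta\eta,\delta\eta',\omega\,\delta\nu)$ and $Z=|\zeta(0)|+\eps/\omega$. If $C_\kappa Ze^{\lambda S}\le\frac1{40}$, then on $[0,S]$
\[
|\zeta(s)|\le2C_\kappa Ze^{\lambda s},\qquad|\zeta(s)-\Phi(s,0)\zeta(0)|\le CTZe^{\lambda s},
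\]
where $C$ depends only on $C_\kappa$, $\sup\kappa$ and the fixed profiles.
\end{lemma}

\begin{proof}
Since $S\le\omega T$, the second equation of \eqref{scaled} gives $|\nu_1-1|\le C/\omega$. As long as $|\zeta|\le\frac1{10}$, we have $G(\eta_2)-G(\eta_1)=\delta\eta$ wherever $\kappa\ne0$. Therefore
\begin{align*}
\delta\eta''&=\kappa\,\delta\eta+\kappa(\nu_1-1)\delta\eta+\kappa\,G(\eta_2)\,\delta\nu+\omega^{-2}\big(E_2(t,y_2)-E_1(t,y_1)\big),\\
\omega\,\delta\nu'&=-\omega^3\Lambda^{-2}\kappa\,\big(G(\eta_2)\,\delta\eta'+\eta_1'\,\delta\eta\big).
\end{align*}
So $\zeta$ solves the linear system up to an error of size at most $C|\zeta|/\omega+\eps e^{\lambda s}/\omega^2$. Duhamel's formula gives
\[
e^{-\lambda s}|\zeta(s)-\Phi(s,0)\zeta(0)|\le C_\kappa T\Big(C\sup_{s'\le s}e^{-\lambda s'}|\zeta(s')|+\frac\eps\omega\Big).
\]
For small $T$ both estimates follow. The first one keeps $|\zeta|\le\frac1{20}$, so they hold on all of $[0,S]$.
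\end{proof}

\paragraph{A pulsed field.}
Fix a smooth bump $\kappa_0\ge0$ supported in $(0,1)$ with $\int\kappa_0=\frac12$. For $L\ge65$, let $\kappa$ be the $L$-periodic function equal to $\kappa_0$ on $[0,L]$. We call the intervals $[jL,jL+1]$ \emph{pulses}.

The upper left $2\times2$ block of $\Phi(1,0)$ has all its entries in $[\frac12,C]$, and its diagonal entries are at least $1$. So the corresponding block of $\Phi(L,0)$ has positive entries and determinant $1$, and its largest eigenvalue $\mu$ lies in $[L/2,CL]$, with $C$ independent of $L$. We fix $L$ so large that
\[
D:=\lfloor10^{-5}(L-1)\rfloor\ge\mu^{0.99},
\]
and we put $\lambda=L^{-1}\log\mu$. By the Perron--Frobenius theorem there is $C_L\ge1$ such that
\begin{equation}\label{floquet}
|\Phi(s,s')|\le C_Le^{\lambda(s-s')}\quad(s\ge s'),\qquad C_L^{-1}\mu^N\le\Phi_{21}(NL,0)\le C_L\mu^N\quad(N\ge1).
\end{equation}
The next lemma realizes arbitrary itineraries, in the spirit of the anti-integrable limit \cite{AA}.

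\begin{lemma}\label{lem:shadow}
Let $b$ be given by \eqref{bamp} with this $\kappa$ and $S=NL$. Let $E$ be admissible, and let $\omega$ be large in terms of $L$. Let $|q_0|\le1$ and $|u_0-\Lambda|\le1$, and let $k_0=0,k_1,\dots,k_{N-1}$ be integers with $|k_{j+1}-k_j|\le D$. Then there is a trajectory with $(q,u)(t')=(q_0,u_0)$ such that
\[
\eta'(S)=0,\qquad|\eta'|\le\tfrac12,\qquad|\eta-k_j|\le\tfrac1{400}\ \text{ on }[jL,jL+1]\quad(0\le j<N).
\]
\end{lemma}

\begin{proof}
Let $k(s)=k_j$ on $[jL,(j+1)L)$, and let $[\,\cdot\,]$ denote truncation to $[-1,1]$. Consider the modified system
\[
\eta''=\kappa(\eta-k)+w,\qquad w=\kappa(\nu-1)G(\eta)+\omega^{-2}E,\qquad\nu'=-(\omega/\Lambda)^2\kappa\,[\eta']\,G(\eta),
\]
with $\eta'(0)=q_0/\omega$ and $\nu(0)=u_0/\Lambda$. Whatever $\eta(0)$ is, $|\nu-1|+|w|\le C/\omega$. Thus $\eta'(S)$ is a continuous function of $\eta(0)$ that differs from $\Phi_{21}(S,0)\eta(0)$ by a bounded amount. We choose $\eta(0)$ so that $\eta'(S)=0$.

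Let $R$ be the maximum of $|\eta-k|$ over the $N$ pulses, and set
\[
\vartheta=|\eta'(0)|+\max_j\int_{jL}^{(j+1)L}|w|+\frac D{L-1}\le2\cdot10^{-5},\qquad\vartheta'=\vartheta+\frac{2R}{L-1}.
\]
Between two pulses, the mean of $\eta'$ has modulus at most $(D+2R)/(L-1)$, and $\eta''=w$. So $|\eta'|\le\vartheta'$ there. The same bound holds at $s=0$ and after the last pulse. On each pulse it follows that
\[
\Big|\int\kappa(\eta-k)\Big|\le3\vartheta',\qquad|\eta'|\le2\vartheta'+\frac R2 .
\]
On a pulse where $R$ is attained, one of $\pm(\eta-k)$ is at least $R/2-2\vartheta'$ throughout. Hence $R/4-\vartheta'\le3\vartheta'$. Since $L\ge65$, this gives $R\le32\vartheta$, and then $|\eta'|\le20\vartheta$ everywhere. In particular $[\eta']=\eta'$ and $\kappa(\eta-k)=\kappa G(\eta)$, so $(\eta,\nu)$ solves \eqref{scaled}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:nonuniq}}\label{sec:cascade}

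We put $\eps_n=\exp(-20^n)$ and prove the following more flexible statement.

\begin{proposition}\label{prop}
Let $\tau_n,\Lambda_n>0$ and $\omega_n=20^n/\tau_n$. Assume that, for large $n$,
\[
\tfrac12\le\frac{\tau_{n+1}}{\tau_n}\le2,\qquad\Lambda_{n+1}\ge100\Lambda_n,
\]
and that $\sum\tau_n<\infty$, $\omega_n^2/\Lambda_n\to0$ and $20^{-n}\log\Lambda_n\to0$. For every large $n_0$ there are $T>0$, a field $b\in C([0,T];C^\infty(\T))$ and a datum
\begin{equation}\label{datum}
f^0=\Big(1-\sum_{n\ge n_0}M_n\Big)g+\sum_{n\ge n_0}a_n\varphi_n,\qquad M_n=a_n\int\varphi_n\,dz,
\end{equation}
from which two different $C^1$ solutions with densities at most $C_E$ start. Here $0\le\varphi_n\le1$ is smooth and supported in $\big||v|-\Lambda_n\big|\le6$, and $0<a_n\le\eps_n^{1/2}$, $M_n\le\eps_n^{3/4}$.
\end{proposition}

We call $a_n\varphi_n$ the $n$-th \emph{beam}. It waits near $y=0$, where $b$ has no gradient, and is perturbed there by the field of beam $n+1$. It is then moved to $y=\frac12$, where pulses amplify the perturbation. Finally it comes almost to rest and perturbs beam $n-1$.

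We fix the constants
\[
K_0=4000\,C_L^2\mu,\qquad K=4K_0,\qquad H=10^4KL,
\]
and choose $n_0$ last. The symbol $o(1)$ denotes a quantity that tends to $0$ as $n_0\to\infty$, uniformly in $n\ge n_0$ and in the fields and trajectories considered. We will often use that $c2^{-n}\le\tau_n\le C$.

\subsubsection*{Step 1: the magnetic field}

Put $\sigma_n=H\tau_n$ and $r_n=\eps_{n+1}\sigma_{n+1}^2$, and define the integer $N_n$ by
\begin{equation}\label{defN}
\frac1{200\,C_L\mu}<\mu^{N_n}r_n\,\omega_n\sigma_n\le\frac1{200\,C_L}.
\end{equation}
Then $N_n\log\mu=20^{n+1}+O(n)$, so that $N_n\le20^{n+1}$ and $N_nL/\omega_n\le20L\tau_n$. Fix a smooth nondecreasing function $h$ on $[0,1]$, equal to $0$ near $0$ and to $\frac12$ near $1$. \emph{Stage $n$} is an interval $[t_{n+1},t_n]$ made of three phases.
\begin{itemize}
\item The \emph{launch} $[t_{n+1},t_n']$ has length $\tau_n$. On it, $b=\Lambda_n^{-1}\tau_n^{-2}h''((t-t_{n+1})/\tau_n)$.
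\item The \emph{amplification} $[t_n',t_n'']$ has length $N_nL/\omega_n$. On it, $b$ is given by \eqref{bamp} with the pulsed $\kappa$ and $(\omega,\Lambda,t')=(\omega_n,\Lambda_n,t_n')$.
\item The \emph{emission} $[t_n'',t_n]$ has length $\sigma_n$. On it, $b=0$.
\end{itemize}
The lengths are summable, so we can arrange that $t_n\downarrow0$. We set $T=t_{n_0}=o(1)$ and $b(0,\cdot)=0$. The field is smooth for $t>0$, and
\begin{equation}\label{bbound}
|\partial_t^j\partial_y^kb|\le C_{j,k}\,\omega_n^{j+2}/\Lambda_n\qquad\text{on stage }n .
\end{equation}
Hence $b\in C([0,T];C^\infty(\T))$.

Let $P=\{y:\dist(y,\Z)\le\frac14\}$. Let $\alpha(t)=\Lambda_j^{-1}\tau_j^{-1}h'((t-t_{j+1})/\tau_j)$ during the $j$-th launch, and $\alpha(t)=0$ outside the launches. Then $0\le\alpha=o(1)$. We have $b=\dot\alpha(t)$ on $P$ at all times, and on the whole circle during the launches. In these regions \eqref{char} gives
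\begin{equation}\label{rot}
\frac d{dt}\big(e^{i\alpha}v\big)=e^{i\alpha}E .
\end{equation}

\subsubsection*{Step 2: a convex set of pairs of electric fields}

Define a nondecreasing function $\mathsf e$ by $\mathsf e(0)=0$ and, on stage $n$,
\[
\mathsf e(t)=\begin{cases}\eps_{n+1}&\text{during the launch},\\
\min\big(\eps_n,\ \eps_{n+1}e^{\lambda\omega_n(t-t_n')}\big)&\text{during the amplification},\\
\eps_n&\text{during the emission}.\end{cases}
\]
Let $\mathcal S$ be the set of pairs $(E_1,E_2)$ of admissible fields such that
\begin{align}
|\delta E(t,y)|&\le K\mathsf e(t)&&\text{for all }t,y,\label{S1}\\
\Big|\delta E(t,y)-\eps_n\frac{t-t_n''}{\sigma_n}\Big|&\le\frac{\eps_n}{10}&&\text{for }t\in[t_n'',t_n],\ y\in P,\ n\ge n_0.\label{S2}
\end{align}
This set is closed and convex in $C([0,T]\times\T)^2$. It is not empty: take $E_1=0$, and let $E_2$ be independent of $y$, equal to $\eps_n(t-t_n'')/\sigma_n$ on the emissions and affine in $t$ between them. By \eqref{S2}, no element of $\mathcal S$ has $E_1=E_2$.

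We now fix $(E_1,E_2)\in\mathcal S$ and build a datum adapted to this pair.

\subsubsection*{Step 3: choice of the beams}

For $z\in\T\times\R^2$, consider the trajectory of $E_1$ that starts from $z$ at time $0$, and set
\[
\Psi_n(z)=\max\Big\{|q(t_n')|,\ |u(t_n')-\Lambda_n|,\ 200\max_{\text{pulses}}\dist(\eta,\Z),\ \max_{[t_n',t_n'']}\frac{|q|}{\omega_n},\ 100\,\sigma_n|q(t_n'')|\Big\}.
\]
The pulses here are those of the $n$-th amplification. If $\Psi_n(z)\le3$, the trajectory is tame during that phase, and its initial speed is within $6$ of $\Lambda_n$. We claim that
\begin{equation}\label{volume}
|\{\Psi_n\le1\}|\ge\eps_n^{1/4}.
\end{equation}

The flow preserves volume, so we may measure this set at time $t_n'$. Fix $|q_0|\le1$, $|u_0-\Lambda_n|\le1$ and an itinerary with $k_{j+1}-k_j\in\{1,\dots,D\}$. Take the trajectory given by Lemma \ref{lem:shadow}, and shift its position at time $t_n'$ by at most $r_n$. By Lemma \ref{lem:lin} with $\eps=0$ and by \eqref{defN},
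\[
|\zeta|\le2C_Lr_n\mu^{N_n}\le\frac1{100\,\omega_n\sigma_n}=o(1).
\]
So the shifted trajectory has $\Psi_n\le1$ and follows the same itinerary. For each $(q_0,u_0)$ we obtain $D^{N_n-1}$ disjoint intervals of length $2r_n$. The volume is therefore at least
\[
r_n\,\mu^{0.99(N_n-1)}=\exp\big(-0.01\cdot20^{n+1}+O(n)\big)\ge\eps_n^{1/4},
\]
which proves \eqref{volume}.

By Gr\"onwall's lemma, $\Psi_n$ is Lipschitz on $\{|v|\le2\Lambda_n\}$, with a constant that depends on $n$ but not on $E_1$. Let $\varphi_n$ be the mollification of $\min(1,(2-\Psi_n)_+)$ at a sufficiently small scale, independent of $E_1$. Then
\[
0\le\varphi_n\le1,\qquad\operatorname{supp}\varphi_n\subset\{\Psi_n\le3\},\qquad\int\varphi_n\,dz\ge\eps_n^{1/4}.
\]
In Steps 4 and 5 we fix $z$ with $\Psi_n(z)\le3$, and compare the trajectories of $E_1$ and $E_2$ that start from $z$.

\subsubsection*{Step 4: before the amplification}

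Choose the lift with $|y_1(t_n')-\frac12|\le\frac3{200}$, and follow the first trajectory backwards from $t_n'$. As long as \eqref{rot} applies, $|q_1-\Lambda_n\sin\alpha|\le5$. The integral of $\Lambda_n\sin\alpha$ over the $j$-th launch is $(1+o(1))\Lambda_n/(2\Lambda_j)$. Taking $j=n$ gives $|y_1(t_{n+1})|\le\frac1{50}$. Since $\sum_{j>n}\Lambda_n/\Lambda_j\le\frac1{99}$, a continuity argument gives
\[
|y_1(t)|\le\tfrac1{10}\qquad\text{for }t\le t_{n+1}.
\]
As long as $|\delta y|\le\frac1{10}$ and $t\le t_n'$, \eqref{rot} therefore applies to both trajectories, and
\begin{equation}\label{dv}
\delta v(t)=\int_0^te^{i(\alpha(s)-\alpha(t))}F(s)\,ds,\qquad|F(s)-\delta E(s,y_1(s))|\le C_E|\delta y(s)|,
\end{equation}
where $F(s)=E_2(s,y_2(s))-E_1(s,y_1(s))$. By \eqref{S1}, and because $T=o(1)$,
\begin{equation}\label{wait}
\sup_{[0,t]}|\delta y|\le2K\int_0^t(t-s)\,\mathsf e(s)\,ds\le KT^2\mathsf e(t).
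\end{equation}
This bound is $o(1)$, so \eqref{dv} and \eqref{wait} hold for all $t\le t_n'$.

We now compute $\delta y(t_n')$. On $[0,t_{n+2}]$ we have $\mathsf e\le\eps_{n+2}=o(r_n)$. On $[t_{n+2},t_n']$ we have $\mathsf e\le\eps_{n+1}$. The latter interval consists of the $(n+1)$-th emission, of length $\sigma_{n+1}$, and of a remainder of length at most $21L\sigma_{n+1}/H\le\sigma_{n+1}$. In particular $\int_0^{t_n'}(t_n'-s)\,\mathsf e(s)\,ds\le3r_n$. Since $\alpha$ and $T$ are $o(1)$, \eqref{dv} and \eqref{wait} give
\[
\delta y(t_n')=\int_0^{t_n'}(t_n'-s)\,\delta E(s,y_1(s))\,ds+o(r_n),\qquad|\delta v(t_n')|\le\frac{3Kr_n}{\sigma_{n+1}}=o(\omega_nr_n).
\]
During the $(n+1)$-th emission $y_1\in P$, so \eqref{S2} gives
\[
\Big|\int_{t_{n+1}''}^{t_{n+1}}(t_{n+1}-s)\,\delta E(s,y_1(s))\,ds-\frac{r_n}6\Big|\le\frac{r_n}{20}.
\]
Replacing $t_{n+1}-s$ by $t_n'-s$ in this integral costs at most $2Kr_n/H$. The other times contribute at most $42KLr_n/H+o(r_n)$. By the choice of $H$, the vector $\zeta$ of Lemma \ref{lem:lin} at time $t_n'$ is therefore
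\begin{equation}\label{input}
\zeta(0)=(\xi,0,0)+o(r_n),\qquad\frac{r_n}{10}\le\xi\le\frac{r_n}4 .
\end{equation}

\subsubsection*{Step 5: amplification and emission}

By \eqref{S1}, Lemma \ref{lem:lin} applies with $\eps=K\eps_{n+1}$. We have $\eps/\omega_n=o(r_n)$, because $\omega_n\sigma_{n+1}^2\ge c10^n$. So $Z\le r_n/2$, and the smallness hypothesis of the lemma follows from \eqref{defN}. We obtain
\begin{equation}\label{growth}
|\delta y(t)|\le C_Lr_ne^{\lambda\omega_n(t-t_n')}=o(1)\qquad\text{on }[t_n',t_n''],
\end{equation}
and $\delta q(t_n'')=\omega_n\big(\Phi_{21}(N_nL,0)\,\xi+o(r_n\mu^{N_n})\big)$. Together with \eqref{floquet}, \eqref{defN} and \eqref{input}, this yields
\begin{equation}\label{output}
\frac1{K_0}\le\sigma_n\,\delta q(t_n'')\le\frac1{200}.
\end{equation}

From the end of the last pulse until $t_n$ we have $b=0$ and $|\dot q_i|\le1$. Since $\Psi_n(z)\le3$, the first trajectory moves by at most $\frac3{100}+o(1)$ during that time. Hence, during the emission,
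\begin{equation}\label{emit}
\dist\big(y_1,\tfrac12+\Z\big)\le\tfrac1{10},\qquad\delta y(t)=(t-t_n'')\,\delta q(t_n'')+o(1).
\end{equation}
In particular the segment joining $y_1$ to $y_2$ does not meet $P$.

We can now choose the amplitude $a_n$, by requiring that
\begin{equation}\label{normal}
a_n\int\sigma_n\,\delta q(t_n'')\,\varphi_n\,dz=\eps_n .
\end{equation}
By \eqref{output}, $M_n\le K_0\eps_n\le\eps_n^{3/4}$. Since $\int\varphi_n\ge\eps_n^{1/4}$, also $a_n\le\eps_n^{1/2}$.

\subsubsection*{Step 6: the fixed point}

Define $f^0$ by \eqref{datum}. Let $f_i$ be the transport of $f^0$ by the flow of $E_i$, let $\rho_i$ be its density, and put $\widetilde E_i=\Gamma*\rho_i$. We show that $(\widetilde E_1,\widetilde E_2)\in\mathcal S$.

The $n$-th beam has values at most $a_n$ and speeds at most $2\Lambda_n$ at all times. Since $\sum_na_n\Lambda_n^3=o(1)$, the beams together have density and current $o(1)$. Hence $\rho_i\le C_E$, and $\widetilde E_i$ is admissible. By the continuity equation, $\widetilde E_i$ is also Lipschitz in time, with a uniform constant.

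Let $t$ belong to stage $n$. We split $\delta\widetilde E(t)$ into contributions and estimate each by Lemma \ref{lem:dipole}.
\begin{itemize}
\item The beams $j>n$ contribute at most their total mass, which is at most $2K_0\eps_{n+1}\le2K_0\mathsf e(t)$.
\item The beams $j<n$ satisfy \eqref{wait}, so together they contribute $o(\mathsf e(t))$.
\item For the background, $\frac d{dt}|\delta v|\le K\mathsf e+C|\delta y|$, because the speeds and $\partial_yb$ are bounded. So \eqref{wait} holds for it as well, and it contributes $o(\mathsf e(t))$.
\item Beam $n$ contributes $o(\mathsf e(t))$ during its launch, by \eqref{wait}. It always contributes at most $M_n\le K_0\eps_n$. During its amplification it also contributes at most $\eps_{n+1}e^{\lambda\omega_n(t-t_n')}$, by \eqref{growth} and because its density is $o(1)$. In all cases it contributes at most $K_0\mathsf e(t)$.
\end{itemize}
The total is at most $(3K_0+o(1))\mathsf e(t)$, which proves \eqref{S1} for $\delta\widetilde E$.

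Now let $t\in[t_n'',t_n]$ and $y\in P$. The first three contributions are $o(\eps_n)$. By Lemma \ref{lem:dipole}, \eqref{emit} and \eqref{normal}, beam $n$ contributes
\[
a_n\int\delta y(t)\,\varphi_n\,dz=\eps_n\frac{t-t_n''}{\sigma_n}+o(\eps_n).
\]
This proves \eqref{S2} for $\delta\widetilde E$.

Thus $(E_1,E_2)\mapsto(\widetilde E_1,\widetilde E_2)$ maps $\mathcal S$ into itself, and its image is relatively compact by the Arzel\`a--Ascoli theorem. The map is also continuous. Indeed, if the fields converge uniformly, then the flows converge locally uniformly, and so do $\Psi_n$, $\varphi_n$ and $a_n$ for each $n$. The densities of each beam and of the background then converge uniformly, and the tails of the series are uniformly small.

Schauder's theorem gives a fixed point. The corresponding $f_1,f_2$ solve \eqref{VPB} with the same datum $f^0$. They are different, since $\delta E(t_n,0)\ge\frac9{10}\eps_n$ for every $n\ge n_0$.

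It remains to check regularity. The sum \eqref{datum} is locally finite, so $f^0$ is smooth, and it is clearly bounded. Each $\rho_i$ is a uniformly convergent series of continuous functions, so $\partial_yE_i=\rho_i-1$ is continuous. The flows, and hence $f_1$ and $f_2$, are therefore $C^1$. This proves Proposition \ref{prop}. \qed

\subsubsection*{Choice of the sequences}

For a positive summable sequence $x$, put $x^*_n=\sum_{j\ge1}2^{-|n-j|}x_j$. Then $x^*$ is summable, $x_n^*\ge x_n$, and $\frac12\le x^*_{n+1}/x^*_n\le2$.

Let $(m_k)$ be as in Theorem \ref{theo:nonuniq}. By Cauchy's condensation test, the sequence $x_n=4\cdot20^n\,m_{20^{n-1}}^{-1/2}$ is summable. Set $\Lambda_n=(20^n/x_n^*)^2$, so that
\[
\Lambda_n\le\tfrac1{16}\,m_{20^{n-1}},\qquad100\le\Lambda_{n+1}/\Lambda_n\le1600 .
\]
Choose $R_n\to\infty$ such that $x_n'=R_nx_n^*$ is still positive and summable, and set $\tau_n=(x')^*_n$. Then $\omega_n^2/\Lambda_n\le R_n^{-2}\to0$, and Proposition \ref{prop} applies.

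We check the moments. For $d=2,3$ the initial speeds are at most $\frac12$ in the background and at most $2\Lambda_n$ in the $n$-th beam. Let $20^{j-1}\le k<20^j$, so that $m_k\ge2\Lambda_j$. For $n\le j$ we have $(2\Lambda_n/m_k)^k\le1$. For $n>j$ we have $(n-j)20^j\le20^{n-1}$, and hence
\[
(2\Lambda_n/m_k)^k\le1600^{(n-j)20^j}\le\eps_n^{-1/2}.
\]
Therefore $m_k^{-k}\int|v|^kf^0\le2^{-k}+\sum_{n\ge n_0}\eps_n^{1/4}\le1$. This proves Theorem \ref{theo:nonuniq}. \qed

\medskip
For the first example of Remark \ref{rem:variants}, take $\tau_n=n^{-a_1}$ and $\Lambda_n=400^nn^{2a_2}$ with $1<a_1<a_2<a$, and use $a_n\le\exp(-20^n/2)$. For the second, take $\tau_n=2^{-n}$ and $\Lambda_n=e^{n^2}$. By \eqref{bbound}, all derivatives of $b$ then tend to $0$ as $t\to0$.

\subsection{Proof of Theorem \ref{theo:rate}}\label{sec:rate}

Take $b=G(y-\frac12)$. This is \eqref{bamp} with $\kappa=1$, $t'=0$ and $\omega^2=\Lambda$, and Lemma \ref{lem:lin} applies with $\lambda=C_\kappa=1$. Let $T$ be a small fixed time. For large $\ell$, put
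\[
\Lambda=\ell^{1/\gamma},\qquad r=e^{-\ell},\qquad M=e^{-5\ell}.
\]
Since $\gamma>\frac12$, we have $\omega=o(\ell)$, so $re^{\omega T}\to0$ as $\ell\to\infty$.

Let $\varphi_1$ be the uniform probability density on the cube of centre $(\frac12,0,\Lambda)$ and side $2r$, and let $\varphi_2$ be its translate by $r$ in $y$. The data $f_i(0)=(1-M)g+M\varphi_i$ satisfy the moment bound for large $\ell$. Under any admissible field their transported density is at most $\|g\|_\infty+CMr^{-3}\Lambda^2\le C_E$. As in Step 6, Schauder's theorem on the set of admissible fields gives solutions $f_1,f_2$ on $[0,T]$.

By Corollary \ref{cor}, $f_1$ inherits the symmetry $(y,q,u)\mapsto(1-y,-q,u)$ of its datum. Hence $E_1(t,\frac12)=0$, and $(\eta,\nu)\equiv(0,1)$ is a tame trajectory. By Lemma \ref{lem:lin} with $\eps=0$, all trajectories of $E_1$ that start in the cube stay $o(1)$-close to it. So they are tame too.

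Pair the background of $f_1$ with that of $f_2$, and $\varphi_1$ with its translate. Let $Y_0(t)$ and $Y(t)$ be the suprema of $|\delta y|$ up to time $t$ over these two families. Lemma \ref{lem:dipole} gives $|\delta E|\le3C_E(Y_0+Y)$, and then \eqref{char} gives $Y_0\le CT^2(Y_0+Y)$. For small $T$ it follows that $|\delta E|\le6C_EY$. As long as $Y(t)\le2re^{\omega t}$, Lemma \ref{lem:lin} with $\eps=12C_Er$ shows that the fast pairs satisfy
\[
|\delta y(t)-r\cosh(\omega t)|\le CTre^{\omega t}\le\tfrac14re^{\omega t}.
\]
By continuity this holds on all of $[0,T]$. In particular $\delta y\ge\frac14re^{\omega t}$.

Let $\psi=G(y-\frac12)\chi(|v|)$, where $\chi$ is Lipschitz, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Under any coupling of $f_1(t)$ and $f_2(t)$, the two values of $\psi$ differ only on a set of measure at most $2M$. By H\"older's inequality,
\[
\tfrac14Mre^{\omega t}\le\int\psi\,d(f_2-f_1)(t)\le C(2M)^{1-1/p}\,W_p(f_1(t),f_2(t)).
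\]
On the other hand, $\delta=W_p(f_1(0),f_2(0))\le M^{1/p}r$. Hence $W_p(f_1(t),f_2(t))\ge c\,\delta e^{\omega t}$. The last display at $t=0$ also gives $|\log\delta|\le7\ell$, so that $\omega\ge\frac17|\log\delta|^{1/(2\gamma)}$. This completes the proof. \qed

\end{document}
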